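\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand\tup[1]{\left\langle #1 \right\rangle}
\newcommand{\cube}{\{0,1\}}

\title{A Cauchy--Schwarz Proof of the Spectral Correlation Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang proved that increasing Boolean functions $f,g:\cube^n\to\cube$ satisfy
\[
\Cov(f,g)\ge 2\sum_{S\neq\emptyset}|S|\hat f(S)^2\hat g(S)^2,
\]
and Chang, Liu, and Liu raised the constant to its optimal value $4$. These proofs rest on reverse hypercontractivity or on an induction over correlated restrictions. We give a short proof that uses neither: by Cauchy--Schwarz, a certain nonnegative polynomial lies above a line, so its integral is at least the area of a triangle. A better choice of the line gives the constant $4$, in the stronger form
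\[
\Cov(f,g)\ge\frac14\sum_{i=1}^n\bigl(\Inf_i[f]\Inf_i[g]\bigr)^{3/2}
\ge 4\sum_{S\neq\emptyset}|S|\hat f(S)^2\hat g(S)^2.
\]
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $\cube^n$ carries the uniform probability measure, and for real functions on it we put
\[
\tup{f,g}:=\E[fg],\qquad \Cov(f,g):=\E[fg]-\E[f]\E[g].
\]

\begin{definition}
A function on $\cube^n$ is \emph{increasing} if changing a coordinate from $0$ to $1$ never lowers its value. For $f:\cube^n\to\cube$, the \emph{influence} $\Inf_i[f]$ is the probability that flipping the $i$-th coordinate of a random point changes the value of $f$.
\end{definition}

Harris~\cite{Harris} and Kleitman~\cite{Kleitman} showed that two increasing Boolean functions have nonnegative covariance. Talagrand~\cite{Talagrand} gave a quantitative lower bound in terms of influences, and Keller, Mossel, and Sen~\cite{KMS} found a coordinatewise counterpart: for a universal $c>0$,
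\begin{equation}\label{eq:KMS}
\Cov(f,g)\ge c\sum_{i=1}^n\psi(\Inf_i[f])\,\psi(\Inf_i[g]),
\qquad \psi(x)=\frac{x}{\sqrt{\log(e/x)}}.
\end{equation}

In their work on Chv\'atal's conjecture, Friedgut, Kahn, Kalai, and Keller~\cite[Conjecture~5.8]{FKKK} conjectured a bound involving the entire Fourier spectrum, namely
\begin{equation}\label{eq:FKKK}
\Cov(f,g)\ge 4\sum_{S\neq\emptyset}|S|\hat f(S)^2\hat g(S)^2.
\end{equation}
The main theorem of Chang~\cite{Chang} establishes it up to a factor of two.

\begin{theorem}[Chang~{\cite[Theorem~2]{Chang}}]\label{thm:main}
If $f,g:\cube^n\to\cube$ are increasing, then
\[
\Cov(f,g)\ge 2\sum_{S\neq\emptyset}|S|\hat f(S)^2\hat g(S)^2.
\]
\end{theorem}

Chang gave two proofs. The first uses reverse hypercontractivity and Young's convolution inequality. The second integrates a pointwise comparison between noise and convolution, obtained by induction on $n$, and yields the constant $2(n+1)/n$. Chang, Liu, and Liu~\cite[Theorem~1.1]{CLL} then proved~\eqref{eq:FKKK} itself. Their argument is elementary and also inductive. It averages over four pairs of restrictions with weights $\frac38,\frac18,\frac18,\frac38$, extracts a square from a quartic expression in the Fourier coefficients, and closes with a separate convolution inequality.

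The purpose of this note is to prove Theorem~\ref{thm:main} directly from Parseval's identity, Cauchy--Schwarz, and the nonnegativity of the noise kernel. No induction, hypercontractivity, or convolution is involved. With a few more lines, the same argument proves~\eqref{eq:FKKK} and places an influence sum between its two sides.

\begin{theorem}\label{thm:sharp}
If $f,g:\cube^n\to\cube$ are increasing, then
\begin{equation}\label{eq:sharp}
\Cov(f,g)\ge\frac14\sum_{i=1}^n\bigl(\Inf_i[f]\Inf_i[g]\bigr)^{3/2}
\ge 4\sum_{S\neq\emptyset}|S|\hat f(S)^2\hat g(S)^2.
\end{equation}
\end{theorem}

\begin{remark}
All three quantities in~\eqref{eq:sharp} equal $\frac14$ for $f=g=x_1$, and all equal $\frac1{16}$ for $f=x_1\wedge x_2$, $g=x_1\vee x_2$. Thus the constant $\frac14$ is optimal, and with this constant the exponent $\frac32$ cannot be lowered. With a smaller constant, the first inequality in~\eqref{eq:sharp} was already available: it follows from~\eqref{eq:KMS}, since $\psi(x)\ge x^{3/2}$, and it is implicit in~\cite[Section~3]{Chang} with constant $\frac18$.
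\end{remark}

\begin{remark}
We keep the outline of Chang's first proof. The standard interpolation formula~\eqref{eq:cov} below (see also~\cite{KMS}) and the intermediate quantity $(\Inf_i[f]\Inf_i[g])^{3/2}$ both occur there. Using positivity to discard all but small values of the noise parameter is an idea found in Kalai, Keller, and Mossel~\cite{KKM}. De, Nadimpalli, and Servedio~\cite{DNS} combined that idea with an $\ell^1$ bound on the coefficients of a power series, by means of complex analysis. Our observation is that when the same information is used one coordinate at a time, a linear estimate suffices, even for the sharp constant.
\end{remark}

\medskip
\noindent\emph{Organization.}
Section~\ref{sec:prelim} fixes notation and verifies two standard facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:sharp} refines one step to obtain Theorem~\ref{thm:sharp}. Section~\ref{sec:remarks} notes a consequence for the averaged noise inequality of~\cite{Chang}.

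\section{Preliminaries}\label{sec:prelim}

For $S\subseteq[n]$, let $\chi_S(x):=(-1)^{\sum_{j\in S}x_j}$ and $\hat f(S):=\tup{f,\chi_S}$. Parseval's identity states that $\tup{f,g}=\sum_S\hat f(S)\hat g(S)$; see~\cite[Chapter~1]{ODonnell}. In particular, $\Cov(f,g)=\sum_{S\ne\emptyset}\hat f(S)\hat g(S)$. We regard the derivative $\partial_i f:=f|_{x_i=1}-f|_{x_i=0}$ as a function of the other $n-1$ coordinates.

\begin{fact}\label{fact:derivative}
If $i\in S$, then $\widehat{\partial_i f}(S\setminus\{i\})=-2\hat f(S)$. If $f$ is increasing and Boolean, then $\partial_i f$ takes values in $\cube$ and has mean $\Inf_i[f]$.
\end{fact}

\begin{proof}
The function $\partial_i\chi_S$ equals $-2\chi_{S\setminus\{i\}}$ if $i\in S$ and vanishes otherwise, which gives the first assertion. For increasing Boolean $f$, the function $\partial_i f$ is the indicator of the event that flipping $x_i$ changes $f$.
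\end{proof}

\begin{fact}\label{fact:positive}
If $u,v$ are nonnegative functions on a discrete cube and $0\le\rho\le1$, then
\[
\sum_R\hat u(R)\hat v(R)\rho^{|R|}\ge0.
\]
\end{fact}

\begin{proof}
Let $x,y$ be independent uniform points. Expanding the product shows that the sum equals
\[
\E\Bigl[u(x)v(y)\prod_j\bigl(1+\rho(-1)^{x_j+y_j}\bigr)\Bigr],
\]
in which every factor is nonnegative.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
a_S:=4\hat f(S)\hat g(S),\qquad
s_i:=\sqrt{\Inf_i[f]\Inf_i[g]}\in[0,1],\qquad
p_i(\rho):=\sum_{S\ni i}a_S\,\rho^{|S|-1}.
\]
A nonempty set $S$ appears in exactly $|S|$ of the sums $p_i$, and $\int_0^1\rho^{|S|-1}\,d\rho=1/|S|$. Hence
\begin{equation}\label{eq:cov}
\Cov(f,g)=\frac14\sum_{S\ne\emptyset}a_S=\frac14\sum_{i=1}^n\int_0^1p_i(\rho)\,d\rho.
\end{equation}

Fix $i$, and let $u=\partial_i f$ and $v=\partial_i g$. By Fact~\ref{fact:derivative}, $a_S=\hat u(S\setminus\{i\})\,\hat v(S\setminus\{i\})$ for $S\ni i$, so $p_i\ge0$ on $[0,1]$ by Fact~\ref{fact:positive}. Moreover,
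\begin{equation}\label{eq:coefficients}
\max_{S\ni i}|a_S|=a_{\{i\}}=s_i^2,
\qquad
\sum_{S\ni i}|a_S|\le\sqrt{\E[u^2]\,\E[v^2]}=s_i.
\end{equation}
The first relation holds because $|\hat u(R)|\le\E[u]=\hat u(\emptyset)$ for every $R$, and likewise for $v$. The second is Cauchy--Schwarz and Parseval, together with $u^2=u$ and $v^2=v$.

By~\eqref{eq:coefficients}, the constant term of $p_i$ is $s_i^2$, and for $0\le\rho\le1$ its other terms have total absolute value at most $s_i\rho$. Since $p_i\ge0$ on $[0,1]$,
\begin{equation}\label{eq:triangle}
\int_0^1p_i(\rho)\,d\rho\ge\int_0^{s_i}(s_i^2-s_i\rho)\,d\rho=\frac{s_i^3}{2}.
\end{equation}
Multiplying the two relations in~\eqref{eq:coefficients} gives $s_i^3\ge\sum_{S\ni i}a_S^2$, and therefore
\begin{equation}\label{eq:spectral}
\sum_{i=1}^ns_i^3\ge\sum_{S\neq\emptyset}|S|\,a_S^2=16\sum_{S\neq\emptyset}|S|\hat f(S)^2\hat g(S)^2.
\end{equation}
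Now~\eqref{eq:cov} and~\eqref{eq:triangle} give $\Cov(f,g)\ge\frac18\sum_is_i^3$, and~\eqref{eq:spectral} finishes the proof.
\end{proof}

\section{The sharp constant}\label{sec:sharp}

Estimate~\eqref{eq:triangle} allows the whole coefficient mass $s_i$ to be negative. In fact at most half of it can be, because $p_i(1)\ge0$. This recovers the missing factor of two.

\begin{lemma}\label{lem:polynomial}
Let $0\le s\le1$, and let $p(\rho)=\sum_kc_k\rho^k$ be a real polynomial that is nonnegative on $[0,1]$, with $c_0=s^2$ and $\sum_k|c_k|\le s$. Then $\int_0^1p(\rho)\,d\rho\ge s^3$.
\end{lemma}

\begin{proof}
Let $P$ be the sum of the positive coefficients and $-N$ the sum of the negative ones. Then $p(\rho)\ge s^2-N\rho$ on $[0,1]$. From $P+N\le s$, $P-N=p(1)\ge0$, and $P\ge s^2$, we get
\[
N\le \frac s2\qquad\text{and}\qquad N\le s-s^2.
\]
If $s\le\frac12$, the first bound and the nonnegativity of $p$ give
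\[
\int_0^1p(\rho)\,d\rho\ge\int_0^{2s}\Bigl(s^2-\frac s2\rho\Bigr)\,d\rho=s^3.
\]
If $s\ge\frac12$, the second bound gives
\[
\int_0^1p(\rho)\,d\rho\ge s^2-\frac N2\ge s^2-sN\ge s^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Keep the notation of Section~\ref{sec:main}. Each $p_i$ is nonnegative on $[0,1]$, so by~\eqref{eq:coefficients} it satisfies the hypotheses of Lemma~\ref{lem:polynomial} with $s=s_i$. Then~\eqref{eq:cov} gives $\Cov(f,g)\ge\frac14\sum_is_i^3$, which is the first inequality in~\eqref{eq:sharp}. The second is~\eqref{eq:spectral}.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Let $T_\rho v:=\sum_R\rho^{|R|}\hat v(R)\chi_R$ be the noise operator, and let $u*v$ be the normalized convolution, that is, the function with Fourier coefficients $\hat u(R)\hat v(R)$. Chang~\cite[Theorem~3]{Chang} deduced Theorem~\ref{thm:main} from the bound $\int_0^1\tup{u,T_\rho v}\,d\rho\ge\frac12\|u*v\|_2^2$ for $[0,1]$-valued $u$ and $v$. Lemma~\ref{lem:polynomial} removes the factor $\frac12$, and the example $u=v=1$ shows that the resulting constant is optimal.

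\begin{proposition}\label{prop:averaged}
For all $u,v:\cube^n\to[0,1]$,
\[
\int_0^1\tup{u,T_\rho v}\,d\rho\ge\bigl(\E[u]\E[v]\bigr)^{3/2}\ge\|u*v\|_2^2.
\]
\end{proposition}

\begin{proof}
Let $s=\sqrt{\E[u]\E[v]}$ and $b_R=\hat u(R)\hat v(R)$. As in~\eqref{eq:coefficients}, now using $u^2\le u$ and $v^2\le v$, we have $|b_R|\le b_\emptyset=s^2$ and $\sum_R|b_R|\le s$. Thus $\|u*v\|_2^2=\sum_Rb_R^2\le s^3$. By Fact~\ref{fact:positive}, Lemma~\ref{lem:polynomial} applies to $\tup{u,T_\rho v}=\sum_Rb_R\rho^{|R|}$ and gives the other inequality.
\end{proof}

Taking $u=\partial_i f$ and $v=\partial_i g$ shows that the semigroup form of~\eqref{eq:FKKK}, stated in~\cite[Conjecture~2]{Chang} as an inequality between two sums over $i$, holds term by term. Our argument concerns only the integral over $\rho$. The optimal constants for a fixed $\rho$, found in~\cite[Theorem~4]{Chang}, are a separate result that we neither use nor reprove.

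\end{document}
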